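\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
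\newcommand{\sltwo}{\mathfrak{sl}_2(\C)}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\Iso}{\mathrm{I}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Extrinsic homogeneity of parallel submanifolds\\ in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a simply connected pseudo-Riemannian symmetric space. We prove that all full parallel isometric immersions of $M$ into simply connected symmetric spaces have extrinsically homogeneous image if and only if $M$ carries no non-zero parallel vector field. Nothing is assumed about dimension, signature, irreducibility or semisimplicity. An immersion of such a space which is not full is homogeneous in its totally geodesic hull, even if the hull is degenerate. We also show that a complete parallel submanifold of any symmetric space is homogeneous whenever its tangent space is a semisimple Lie triple system, and we prove a converse for semisimple ambient spaces. These results contain Jentsch's theorems on Riemannian parallel submanifolds whose de\,Rham factors have dimension at least three.
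\end{abstract}

\section{Introduction}
In this article, a \emph{symmetric space} is a connected pseudo-Riemannian symmetric space of any signature. It is \emph{semisimple} if its transvection group is semisimple; for a Riemannian space this means that there is no local Euclidean factor. The second fundamental form of an isometric immersion $f:M\to N$ is denoted by $h$, its shape operator by $S$, and the isometry group of $N$ by $\Iso(N)$.

\begin{definition}
The immersion $f$ is \emph{parallel} if $\nabla h=0$ for the connection induced by the Levi Civita connection of $M$ and the normal connection. It is \emph{full} if it does not factor through a totally geodesic submanifold of $N$, degenerate or not, of smaller dimension.
\end{definition}

The universal cover of a complete parallel submanifold of a symmetric space is itself symmetric. We therefore assume throughout that \emph{$M$ and $N$ are symmetric spaces, $M$ is simply connected, and $f:M\to N$ is a parallel isometric immersion}. We ask whether $f(M)$ is a \emph{homogeneous submanifold}, that is, an orbit of a connected Lie subgroup of $\Iso(N)$.

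For Euclidean $N$ the answer is yes, by work of Ferus~\cite{Fe} and Str\"ubing~\cite{St}. In Riemannian symmetric spaces of higher rank it can fail already for circles~\cite{MT}. Jentsch~\cite{J2} considered the case that $N$ is Riemannian of compact or non-compact type and $M$ is irreducible with $\dim M\geq3$. He proved that then $f(M)$ is homogeneous if and only if it lies in no flat of $N$. In~\cite{J3} he extended this to products of such spaces $M$. These two papers are the closest earlier work.

For indefinite metrics, the theory of Ferus has been carried over to flat ambient spaces, see Kim and Eschenburg~\cite{KE} and Kath~\cite{Ka}. We know of no general homogeneity theorem for indefinite symmetric ambient spaces. Here holonomy representations need not be completely reducible, first normal spaces may be degenerate, and the symmetric spaces themselves are not classified~\cite{KO}.

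\subsection{The main result}
The following strong form of homogeneity is taken from~\cite{J2}.

\begin{definition}
A submanifold has \emph{extrinsically homogeneous holonomy bundle} if it is an orbit of a connected Lie group $G$ of ambient isometries, and every parallel displacement between two of its tangent spaces is induced by an element of $G$.
\end{definition}

The smallest complete totally geodesic submanifold through which $f$ factors may be degenerate. We follow the treatment of the flat case in~\cite{Ka} and admit it as an ambient space nevertheless. Its universal cover $\hat N$ will be called the \emph{hull} of $f$, and $\hat f:M\to\hat N$ denotes the lift of $f$ (see Section~\ref{se:hull}). An isometry of $\hat N$ is an affine transformation which preserves the induced metric. If $f$ is full and $N$ is simply connected, then $\hat N=N$.

\begin{theorem}[Main Result]\label{th:main}
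For a simply connected symmetric space $M$ of any dimension and signature, the following are equivalent:
\begin{enumerate}
\item $M$ has no non-zero parallel vector field.
\item The image of every full parallel isometric immersion of $M$ into a simply connected symmetric space is a homogeneous submanifold.
\item For every parallel isometric immersion $f$ of $M$ into any symmetric space, $\hat f(M)$ has extrinsically homogeneous holonomy bundle in the hull $\hat N$, and $\hat f:M\to\hat f(M)$ is a covering.
\end{enumerate}
\end{theorem}

Condition~(a) holds for all semisimple spaces and for many others, for instance for the cotangent bundles of the semisimple ones. The passage to the hull cannot be avoided: a round sphere in a flat of a space of compact type is not homogeneous in that space~\cite{J2}.

Homogeneity in $N$ itself is governed by the totally geodesic submanifold $\bar M$ tangent to $f$ at a point $p\in M$. It exists because $T_pM$ is curvature invariant. The next theorem requires no intrinsic hypothesis on $M$ or $N$; in particular, $M$ may be flat.

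\begin{theorem}\label{th:semisimple}
If $\bar M$ is semisimple, then $f(M)$ has extrinsically homogeneous holonomy bundle in $N$, and $f:M\to f(M)$ is a covering.
\end{theorem}

\begin{theorem}\label{th:criterion}
Let $N$ be semisimple. Suppose that no non-zero parallel vector field $X$ of $M$ satisfies $R^N(x,y)X_p=0$ for all $x,y\in T_pM$. Then the following are equivalent:
\begin{enumerate}
\item $\bar M$ has no local flat factor.
\item $f(M)$ is homogeneous in $N$.
\item $f(M)$ has extrinsically homogeneous holonomy bundle, and $f:M\to f(M)$ is a covering.
\end{enumerate}
\end{theorem}

A geodesic shows that the hypothesis on parallel vector fields cannot be dropped. For definite metrics we recover the equivalences of~\cite{J2,J3}, now also for two-dimensional factors and for ambient spaces of mixed type.

\begin{corollary}\label{co:riemann}
Let $M$ and $N$ be Riemannian and without local Euclidean factor. Then the assertions of Theorem~\ref{th:criterion} hold if and only if no de\,Rham factor of $M$ through $p$ is mapped into a flat of $N$.
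\end{corollary}

If $M$ has parallel vector fields and $\bar M$ is not semisimple, then both behaviours occur, as they do for circles. Beyond Theorem~\ref{th:criterion} we give no criterion in that case, but the largest perfect connected group of transvections of $M$ still extends to the hull (Theorem~\ref{th:perfect}).

\paragraph{Outline.}
Section~\ref{se:basic} describes the hull and the extrinsic holonomy Lie algebra of~\cite{J1}. Section~\ref{se:inf} reduces homogeneity to the extension of certain endomorphisms of the osculating space, and studies formal triple brackets on that space. The idea of comparing these endomorphisms with the holonomy algebra comes from~\cite{J2}. We replace the orthogonal projections and the classification of Ferus used there by Levi decompositions and an $\mathfrak{sl}_2$-argument. Theorem~\ref{th:main} is proved in Section~\ref{se:perfect}, and the other results in Section~\ref{se:ambient}. The standard facts (L1)--(L4) on Lie algebras are listed in the appendix.

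\section{Basic properties of parallel immersions}\label{se:basic}
Fix $p\in M$, put $o:=f(p)$, and consider the following subspaces of $T_oN$:
\[
W:=T_pM,\qquad U:=\mathrm{span}\{h(x,y)\mid x,y\in W\},\qquad V:=W\oplus U .
\]
The space $W$ is non-degenerate, but $U$ need not be. Let $\sigma$ be $-\mathrm{Id}$ on $W$ and $\mathrm{Id}$ on $U$. An endomorphism of $V$ is \emph{even} or \emph{odd} if it commutes or anticommutes with $\sigma$. For $x\in W$ define an odd element $\bh_x\in\so(V)$ by
\[
\bh_x(y+\xi):=h(x,y)-S_\xi x\qquad(y\in W,\ \xi\in U).
\]
It vanishes on $V\cap V^\perp$.

Since $h$ is parallel, the spaces $V$ at the various points form a subbundle $\osc f\subset f^*TN$. It is parallel both for $\nabla^N$ and for the split connection $\nabla^\spl:=\nabla^M\oplus\nabla^\perp$. On $\osc f$ we have $\nabla^N=\nabla^\spl+\bh$ and $\nabla^\spl\bh=0$. Hence
\begin{equation}\label{eq:gauss}
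R^N(x,y)|_V=R^\spl(x,y)+[\bh_x,\bh_y]\qquad(x,y\in W).
\end{equation}
Let $\fl_+\subset\so(V)$ be the span of the operators $R^\spl(x,y)$. Its elements are even and annihilate all split-parallel tensors. In particular,
\begin{equation}\label{eq:semi}
[D,\bh_x]=\bh_{Dx}\qquad(D\in\fl_+,\ x\in W).
\end{equation}
Thus $D$ is determined by $D|_W$, the tensor $R^\spl$ is split-parallel, and $\fl_+$ may be identified with the holonomy algebra of $M$. The transvection algebra of $M$ is
\[
\fl=\fl_+\oplus W,\qquad [x,y]_\fl=-R^\spl(x,y),\qquad [D,x]_\fl=Dx .
\]
Here $D+x$ stands for the Killing field $X$ with $X_p=x$ and $(\nabla X)_p=D|_W$; see~\cite{CP,KN}.

The orthogonal complement of $\fl_+W$ in $W$ is the fixed space of $\fl_+$. So \emph{$\fl$ is perfect if and only if $M$ has no non-zero parallel vector field}. Also, by the curvature identities, a decomposition of $W$ into orthogonal $\fl_+$-invariant subspaces $W_i$ splits $\fl$ into the ideals $[W_i,W_i]_\fl\oplus W_i$.

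\subsection{The hull}\label{se:hull}
Let $\fq\subset T_oN$ be the smallest curvature invariant subspace containing $V$. Let $\hat N$ be the simply connected affine symmetric space with Lie triple system $\fq$, and let $\iota:\hat N\to N$ be the associated totally geodesic immersion. The metric of $N$ pulls back to a parallel, possibly degenerate, metric on $\hat N$.

Dombrowski's reduction of the codimension (cf.~\cite{J2}) remains valid. Indeed, let $c$ be a curve in $M$ starting at $p$. The development of $f\circ c$ lies in $V\subset\fq$, because $\osc f$ is parallel. In a symmetric space, each curve in the tangent space issuing from $0$ is the development of exactly one curve. So $f\circ c=\iota\circ\hat c$ for the curve $\hat c$ in $\hat N$ with the same development. The fibres of $\iota$ are discrete, so the end point of $\hat c$ is unchanged under homotopies of $c$ with fixed ends. This defines a smooth map $\hat f$ with $f=\iota\circ\hat f$. In particular, $f$ is full if and only if $\fq=T_oN$.

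The transvection algebra of $\hat N$ is
\[
\fg=\fk\oplus\fq,\qquad [u,v]=-R^N(u,v)|_\fq,\qquad \fk=[\fq,\fq]\subset\so(\fq).
\]
A bracket of vectors without subscript is always taken in $\fg$. We write $\omega\mapsto[\omega]$ for the linear map $\Lambda^2V\to\fk$ with $[u\wedge v]=[u,v]$, and we put
\[
\fs:=[W,W]\oplus W\subset\fg .
\]
The algebras $\fg$, $\fs$ and $\fl$ are graded by the displayed decompositions. Since $V$ generates $\fg$, we may identify an element of $\fk$ which preserves $V$ with its restriction to $V$. Then~\eqref{eq:gauss} reads
\begin{equation}\label{eq:G}
[x,y]=[x,y]_\fl-[\bh_x,\bh_y]\qquad(x,y\in W).
\end{equation}

\subsection{The extrinsic holonomy Lie algebra}
Let $\fb\subset\so(V)$ be the Lie algebra generated by the $\bh_x$. By~\eqref{eq:semi} it is an ideal of
\[
\fa:=\fl_++\fb .
\]
Let $\Omega\subset\Lambda^2V$ be the $\fb$-submodule generated by $\Lambda^2W$, and put
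\[
\fh:=[\Omega]\subset\fk,\qquad\qquad \lambda:\fl\to\fa,\quad \lambda(D+x):=D+\bh_x .
\]
In the Riemannian case, $\fh$ is the extrinsic holonomy Lie algebra of~\cite{J1}, and the next lemma is essentially contained in that paper.

\begin{lemma}\label{le:Omega}
\begin{enumerate}
\item $\Omega$ is invariant under $\fa$ and $\sigma$. The elements of $\fh$ preserve $V$, and the map $\Omega\to\so(V)$, $\omega\mapsto[\omega]$, is equivariant for $\fa$ and $\sigma$.
\item $\fh$ is the ideal of $\fa$ generated by $[W,W]$. We have $\fa=\fh+\fb$, and $\lambda$ induces an epimorphism of Lie algebras $\fl\to\fa/\fh$.
\item $\Omega$ contains $\Lambda^2W$, $\Lambda^2U$ and $\fb\,\Lambda^2V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a): Given tangent vectors $x,y,z_1,\dots,z_k$ at any point of $M$, put
\[
\omega:=\bh_{z_k}\cdots\bh_{z_1}(x\wedge y),\qquad
r:=\ad(\bh_{z_k})\cdots\ad(\bh_{z_1})\big(R^\spl(x,y)+[\bh_x,\bh_y]\big).
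\]
Both are split-parallel tensors in their arguments. We claim that $R^N(\omega)v=rv$ for $v\in\osc f$. For $k=0$ this is~\eqref{eq:gauss}. Differentiate the identity for $k$ along a curve with velocity $z$, keeping all arguments split-parallel. As $R^N$ is parallel, we obtain
\[
R^N(\bh_z\omega)v+R^N(\omega)\bh_zv=\bh_zrv,
\]
which is the identity for $k+1$. This proves the claim and the equivariance for $\fb$. Moreover, $\fl_+$ annihilates both tensors, and $\sigma$ multiplies both $\omega$ and $r$ by $(-1)^k$.

Part~(b) follows from~(a), \eqref{eq:semi} and~\eqref{eq:G}.

For~(c): We have $\bh_x\bh_y(x\wedge y)\equiv h(x,x)\wedge h(y,y)$ modulo $\Lambda^2W$. Thus $\Lambda^2U\subset\Omega$. Finally, $\bh_x$ maps $W\wedge U$ into $\Lambda^2W+\Lambda^2U$.
\end{proof}

In particular, $\fl_+$ acts on $\fs$ by derivations.

\section{An infinitesimal approach to homogeneity}\label{se:inf}
\subsection{Extension of Killing fields}
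On $N$ there is a complete Killing field with any prescribed value at $o$ and any prescribed covariant derivative in the span of the curvature operators. On the simply connected space $\hat N$, the covariant derivative may be any skew-symmetric derivation of the triple system $\fq$. The following lemma is a variant of the criteria in~\cite{E,J2}. It holds with the same proof for $\hat f:M\to\hat N$.

\begin{lemma}\label{le:killing}
Let $X\in\fl$, and let $\tilde X$ be a Killing field of $N$ with $\tilde X_o=X_p$ and $(\nabla\tilde X)_o|_V=\lambda(X)$. Then $\tilde X\circ f=Tf\circ X$. If such an $\tilde X$ exists for every $X\in\fl$, then $f(M)$ has extrinsically homogeneous holonomy bundle and $f:M\to f(M)$ is a covering.
\end{lemma}

\begin{proof}
The field $D:=\nabla^MX$ satisfies $\nabla_yD=R^M(y,X)$. So it takes values in the holonomy algebras of $M$, and acts on $\osc f$ as in~\eqref{eq:semi}. Put $A:=D+\bh_X$. Then $\nabla^N_yX=Ay$, and
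\[
\nabla^N_yA=R^\spl(y,X)+\bh_{Dy}+[\bh_y,D]+[\bh_y,\bh_X]=R^N(y,X)|_{\osc f}.
\]
Along a curve $c$ starting at $p$, define endomorphisms $\tilde A$ of $f^*TN$ by $\nabla^N_t\tilde A=R^N(\dot c,X)$ and $\tilde A(0)=(\nabla\tilde X)_o$. Then $\tilde A=A$ on $\osc f$, hence $\nabla^N_tX=\tilde A\dot c$. The pair $(\tilde X,\nabla\tilde X)$ solves the same linear differential equations as $(X,\tilde A)$, with the same initial value. This proves the first assertion.

The $f$-related pairs $(X,\tilde X)$ with $X\in\fl$ form the Lie algebra of a connected group $G\subset\Iso(M)\times\Iso(N)$, for which $f$ is equivariant. Under the second hypothesis, $G$ projects onto the transvection group of $M$, which induces all parallel displacements of $M$. So $f$ is an equivariant immersion onto a $G$-orbit, hence a covering of it, and the assertion follows.
\end{proof}

Our task is therefore to extend elements of $\fa$ from $V$ to $\fq$. The difficulty is that $V$ need not be curvature invariant.

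\subsection{Formal triple brackets}
Let $K\subset\Lambda^2V\otimes V$ be spanned by $\Omega\otimes V$ and all cyclic sums $u\wedge v\otimes w+v\wedge w\otimes u+w\wedge u\otimes v$. It is invariant under $\fa$ and $\sigma$. We denote the class of $u\wedge v\otimes w$ modulo $K$ by $\{u,v,w\}$. Lemma~\ref{le:Omega}~(a) and the Jacobi identity give:
\begin{equation}\label{eq:K}
\text{the map } u\wedge v\otimes w\mapsto[[u,v],w]\text{ sends $K$ to $V$, equivariantly for $\fa$ and $\sigma$.}
\end{equation}
By Lemma~\ref{le:Omega}~(c), we have
\begin{align}
B\{u,v,w\}&=\{u,v,Bw\},\qquad \sigma\{u,v,w\}=-\{u,v,\sigma w\}&&(B\in\fb),\label{eq:last}\\
\{x,\xi,y\}&=\{y,\xi,x\}&&(x,y\in W,\ \xi\in U).\label{eq:sym}
\end{align}

\begin{definition}
Put $V^\sharp:=\{w\in V\mid\{V,V,w\}=0\}$, $W^\sharp:=W\cap V^\sharp$ and $\fj:=\{B\in\fb\mid BV\subset V^\sharp\}$.
\end{definition}

The space $V^\sharp$ is invariant under $\fa$ and $\sigma$, so $\fj$ is an ideal of $\fa$.

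\begin{lemma}\label{le:commute}
The operators $\bh_x\bh_y$ with $x,y\in W$ commute with each other on $W/W^\sharp$.
\end{lemma}

\begin{proof}
Let $a$ be a product of such operators. Applying~\eqref{eq:last} repeatedly to~\eqref{eq:sym} gives
\[
\{x,\xi,ay\}=\{y,\xi,ax\}=\{ax,\xi,y\}\qquad(x,y\in W,\ \xi\in U).
\]
For two products $a,a'$ it follows that $\{x,\xi,aa'y\}=\{aa'x,\xi,y\}=\{x,\xi,a'ay\}$. Since $\Lambda^2V=\Omega+W\wedge U$, this means that $[a,a']y\in V^\sharp$.
\end{proof}

\section{Homogeneity in the hull}\label{se:perfect}
For a Lie algebra $\fu$, let $\fu^\infty$ denote the last term of its derived series. The aim of this section is the following theorem, in which $M$ is arbitrary.

\begin{theorem}\label{th:perfect}
Every $X\in\fl^\infty$ is $\hat f$-related to a Killing field of $\hat N$.
\end{theorem}

It rests on two propositions, whose proofs are given afterwards.

\begin{proposition}\label{p:extend}
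Let $\fc\subset\fj$ be a semisimple subalgebra. Then $\fc V$ is non-degenerate, and the action of $\fc$ on $V$ extends to an action on $\fq$ by skew-symmetric derivations. The induced action on $\fg$ satisfies $\fc\cdot\fk\subset\fh$.
\end{proposition}

\begin{proposition}\label{p:solvable}
The Lie algebra $\fa/(\fh+\fj)$ is solvable.
\end{proposition}

\paragraph{Proof of Theorem~\ref{th:perfect}.}
The ideal $\fh+\fj^\infty$ of $\fa$ has solvable quotient, by Proposition~\ref{p:solvable}. So Lemma~\ref{le:Omega}~(b) gives $\lambda(\fl^\infty)\subset\fh+\fj^\infty$. The elements of $\fh$ belong to $\fk$. Those of $\fj^\infty$ extend to skew-symmetric derivations of $\fq$, by~(L3) and Proposition~\ref{p:extend}. Now apply Lemma~\ref{le:killing}.\qed

\subsection{Proof of Proposition~\ref{p:extend}}
By Weyl's theorem, $V=V_0\oplus V_1$, where $V_0$ is the fixed space of $\fc$ and $V_1:=\fc V$. The sum is orthogonal. A vector of $V_1\cap V_1^\perp$ is thus orthogonal to $V$, so it is annihilated by $\fb$ and must vanish. Hence $V_1$ is non-degenerate.

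We have $\{V,V,V_1\}=0$ since $\fc\subset\fj$. We have $\{V_0,V_1,V\}=0$ since $V_0\wedge V_1\subset\fc\,\Lambda^2V\subset\Omega$. The cyclic identity then gives $\{V_1,V_1,V_0\}=0$. So~\eqref{eq:K} shows:
\begin{itemize}
\item[$(*)$] A triple bracket of vectors of $V$, at least one of which lies in $V_1$, belongs to $V$, and $\fc$ acts on it by the Leibniz rule.
\end{itemize}
Let $\mathcal T\subset\mathrm{End}(\fg)$ be the unital associative algebra generated by the operators $\ad(u)\ad(u')$ with $u,u'\in V_0$. By $(*)$, such a generator defines a $\fc$-equivariant map $V_1\to V$. Hence $\mathcal T$ preserves $V_1$ and commutes with $\fc$ there.

The Lie triple system generated by $V_0$ is $\fq_0:=\mathcal TV_0$. On $\fq$, the operators $\ad(u)\ad(u')$ and $\ad(u')\ad(u)$ are adjoint, by the symmetries of $R^N$. From $V_0\perp V_1$ we therefore get $\fq_0\perp V_1$, and so $\fq_0\cap V_1=0$. Let $\fc$ act on $\fq_0\oplus V_1$, trivially on $\fq_0$. This action is skew-symmetric and extends the one on $V$.

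We claim that $\fq_0\oplus V_1$ is closed under triple brackets and that $\fc$ acts by derivations. This is clear for three arguments from $\fq_0$, and follows from $(*)$ for three arguments from $V_1$. Let $a,a'\in\fq_0$ and $v,w\in V_1$. By the Jacobi identity, it remains to treat $[a,[a',v]]$ and $[[a,v],w]$. For the first, note that $\ad(a)\ad(a')\in\mathcal T$. For the second, write $\ad(a)=\sum_i\ad(u_i)T_i$ with $u_i\in V_0$ and $T_i\in\mathcal T$. Then
\[
[[a,v],w]=\sum_i[[u_i,T_iv],w],
\]
and the claim follows from $(*)$, because $T_i$ commutes with $\fc$ on $V_1$.

Consequently $\fq=\fq_0\oplus V_1$. The same expression for $\ad(a)$ shows that $\fk=[\fq_0,\fq_0]+[V,V_1]$. Hence $\fc\cdot\fk\subset[\fc\,\Lambda^2V]\subset\fh$.\qed

\subsection{Proof of Proposition~\ref{p:solvable}}
We complexify all spaces without changing the notation. Suppose that there is an epimorphism $\pi$ from $\fa$ onto a simple Lie algebra with $\pi(\fh+\fj)=0$. Its restriction to $\fb$ is still onto, and $\pi\circ\lambda$ is an epimorphism, too.

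\paragraph{Step 1: The image of $\pi$ is $\sltwo$.}
Let $\fc$ be the simple ideal of a Levi factor of $\fb$ on which $\pi$ is injective. Since $\fc\not\subset\fj$, it acts non-trivially on $V/V^\sharp$. Regard this space as a module for the associative algebra generated by $\sigma$ and the $\bh_x$. Then $\fc$ acts non-trivially on some composition factor $E$. Write $E=E_W\oplus E_U$ according to $\sigma$. Both parts are non-zero, because the $\bh_x$ are odd.

By Lemma~\ref{le:commute}, there is a non-zero $\epsilon\in E_W$ with $\bh_x\bh_y\epsilon=\mu(x,y)\epsilon$ for a bilinear form $\mu$. As $E$ is simple, $E_W=\C\epsilon$ and $E_U=\{\bh_y\epsilon\mid y\in W\}$. A weight of a commuting family on a subquotient also occurs in the dual of the whole space. So there is a non-zero $\ell\in W^*$ with $\ell(\bh_x\bh_yz)=\mu(x,y)\ell(z)$. The left side is symmetric in $y$ and $z$. Hence, for some $m\in W^*$,
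\begin{equation}\label{eq:ell}
\mu(x,y)=m(x)\ell(y),\qquad \ell(\bh_x\bh_yz)=m(x)\ell(y)\ell(z).
\end{equation}
If $\ell(y)=0$, then $\bh_y\epsilon$ is annihilated by all $\bh_x$, so it vanishes by simplicity. Thus $\dim E=2$, and the representation on $E$ maps $\fb$ into $\sltwo$ and $\fc$ onto $\sltwo$. It therefore kills the radical and the other simple ideals of the Levi factor, so it has the same kernel as $\pi|_\fb$. We may hence assume that
\begin{equation}\label{eq:pi}
\pi(\bh_x)=\begin{pmatrix}0&\ell(x)\\ m(x)&0\end{pmatrix}.
\end{equation}
As $\pi$ is onto, the form $\beta(x,y):=\ell(x)m(y)-\ell(y)m(x)$ has rank two.

\paragraph{Step 2: Two linear forms on $V$.}
Extend $\ell$ by zero on $U$. Put $\ell':=\ell\circ\bh_{x_0}$, where $m(x_0)=1$. By~\eqref{eq:ell},
\[
\ell'|_W=0,\qquad \ell'(h(y,z))=\ell(y)\ell(z),\qquad \ell\circ\bh_x=m(x)\ell',\qquad \ell'\circ\bh_x=\ell(x)\ell .
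\]
Therefore $\ell\circ[\bh_x,\bh_y]=-\beta(x,y)\ell$ and $\ell'\circ[\bh_x,\bh_y]=\beta(x,y)\ell'$. On the other hand, \eqref{eq:G} gives $\pi([x,y]_\fl)=\beta(x,y)\,\diag(1,-1)$. If $D\in\fl_+$ and $\pi(D)=d\cdot\diag(1,-1)$, then \eqref{eq:semi} and~\eqref{eq:pi} imply
\begin{equation}\label{eq:weights}
\ell\circ D=2d\,\ell,\qquad m\circ D=-2d\,m,\qquad \ell'\circ D=4d\,\ell' .
\end{equation}
Inserting this into~\eqref{eq:G}, we find
\[
\ell\circ[x,y]=3\beta(x,y)\,\ell,\qquad \ell'\circ[x,y]=3\beta(x,y)\,\ell' .
\]
So $[W,W]$ acts by scalars on the $\fa$-invariant plane spanned by $\ell$ and $\ell'$. The same then holds for the ideal $\fh$ which it generates. We obtain a character $\chi$ of $\fh$ with
\begin{equation}\label{eq:chi}
\ell\circ Y=\chi(Y)\ell,\qquad \ell'\circ Y=\chi(Y)\ell',\qquad \chi([x,y])=3\beta(x,y).
\end{equation}
In particular, $\ell'(\fh W)=0$.

\paragraph{Step 3: An $\mathfrak{sl}_2$-triple in $\fg$.}
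By~(L2), choose a graded Levi factor of $\fl$. Let $\fl'$ be its simple ideal which $\pi\circ\lambda$ maps onto $\sltwo$. It is graded, because the kernel of $\pi\circ\lambda$ is. Let $H\in\fl'\cap\fl_+$ correspond to $\diag(1,-1)$. Then $H$ is diagonalizable on $W$, hence on $V$ and on $\fs$. By~(L2) again, $\fs$ has a graded, $H$-invariant Levi factor $\fs'=\ft'\oplus W'$.

If $y\in W\cap\rad\fs$, then $[x,y]$ acts nilpotently by~(L1), so $\beta(x,y)=0$ for all $x$. Thus $\beta$ has rank two on $W'$. Let $\kappa$ be the Killing form of $\fs'$, and define $J\in\ft'$ by $\kappa(J,\cdot)=\chi$ on $\ft'$. Then $J$ is central in $\ft'$, hence semisimple by~(L4). Moreover,
\[
\kappa([J,x],y)=3\beta(x,y)\qquad(x,y\in W').
\]
So $\ad(J)$ has rank two on $\fs'$. It commutes with $H$, since $\kappa$ and $\beta$ are $H$-invariant. For a Cartan subalgebra containing $J$, exactly one pair of opposite roots is non-zero on $J$. The corresponding root vectors $e_\pm$ lie in $W'$, are eigenvectors of $H$, and satisfy $\beta(e_+,e_-)\neq0$. Normalize them so that
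\[
Z:=[e_+,e_-],\qquad [Z,e_\pm]=\pm2e_\pm .
\]
After interchanging them if necessary, $\ell(e_+)m(e_-)\neq0$. Then \eqref{eq:weights} and~\eqref{eq:chi} give
\[
He_\pm=\pm2e_\pm,\qquad [H,Z]=0,\qquad \chi(Z)=2,\qquad \beta(e_+,e_-)=\tfrac23 .
\]

\paragraph{Step 4: The contradiction.}
Put $\fn:=[\fl,\rad\fl]$. We have $e_\pm\in[H,\fl]\subset\fl'+\fn$. Applying $\pi\circ\lambda$, we see that $[e_+,e_-]_\fl=\frac23H+n$ with $n\in\fn\cap\fl_+$. By~(L1), $n$ is nilpotent on $W$, hence on $V$. By~\eqref{eq:G}, $Z-\frac23H-n$ lies in $\fb$, which acts trivially on $\Lambda^2V/\Omega$. So $Z-\frac23H$ is nilpotent on $\Lambda^2V/\Omega$.

Consider the joint eigenspace
\[
F:=\{v\in V\mid Zv=2v,\ Hv=4v\}.
\]
The operators $Z$ and $H$ are simultaneously diagonalizable on $V$, and $\ell'\circ Z=2\ell'$, $\ell'\circ H=4\ell'$. Since $\ell'\neq0$, it follows that $\ell'(F)\neq0$.

For $v\in F$, the operator $Z-\frac23H$ multiplies $e_-\wedge v$ by $-\frac43$. Hence $e_-\wedge v\in\Omega$. By Lemma~\ref{le:Omega}~(a), $\ad(e_+)\ad(e_-)$ therefore maps $F$ into $F\cap\fh W$. But this operator is injective on the weight space of weight $2$ in any finite-dimensional $\sltwo$-module, in particular in $\fg$. Thus $F\subset\fh W\subset\ker\ell'$, a contradiction.\qed

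\subsection{Proof of Theorem~\ref{th:main}}
\paragraph{For ``(a)$\,\Rightarrow\,$(c)$\,\Rightarrow\,$(b)'':}
If (a) holds, then $\fl=\fl^\infty$. So (c) follows from the proof of Theorem~\ref{th:perfect} and Lemma~\ref{le:killing}. Assertion~(b) follows from the case $\hat N=N$ of~(c).

\paragraph{For ``(b)$\,\Rightarrow\,$(a)'':}
Suppose that $M$ has a non-zero parallel vector field. It is the gradient of a function $t$ with $t(p)=0$. For $k=1,2$, let $g_k$ be the round metric of curvature $k$ on $\mathrm S^2$, and let $(u_k,v_k)$ be a $g_k$-orthonormal basis of a tangent space. Put
\[
N:=M\times(\mathrm S^2,g_1)\times(\mathrm S^2,-g_2),\qquad u:=u_1+u_2,\qquad v:=v_1+v_2 .
\]
The plane spanned by $u$ and $v$ is totally null. Let $\gamma$ be the curve in $\mathrm S^2\times \mathrm S^2$ with development $s\mapsto su+\frac12s^2v$. Extending $u,v$ to parallel fields along $\gamma$, we have $\dot\gamma(s)=u+sv$. Then
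\[
f:M\to N,\qquad f(q):=\big(q,\gamma(t(q))\big)
\]
is an isometric embedding with $h(x,y)=dt(x)\,dt(y)\,v$. It is therefore parallel.

Choose $x\in T_pM$ with $dt(x)=1$. Then $\fq$ contains $x+u$ and $v$. Applying $R^N(\cdot,v)v$ once and twice to $x+u$ yields $u_1+2u_2$ and $u_1+4u_2$. So $\fq$ contains $u_k$ and $R^N(v,u_k)u_k=kv_k$ for $k=1,2$. Hence $\fq=T_oN$, and $f$ is full.

An isometry of $N$ which preserves $f(M)$ induces an isometry of $M$. The latter preserves the two forms
\[
f^*\Ric^N-\Ric^M=3(1+t^2)\,dt^2\qquad\text{and}\qquad \Ric^N\big(h(x,x),h(x,x)\big)=3\,dt(x)^4 ,
\]
and hence the non-constant function $t^2$. So $f(M)$ is not homogeneous.\qed

\section{Homogeneity in the ambient space}\label{se:ambient}
The derivations of Proposition~\ref{p:extend} need not come from Killing fields of $N$. We first show that their non-inner part is detected by the radical of $\fg$.

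\begin{proposition}\label{p:radical}
Suppose that $\fa/\fh$ is not solvable. Then there is a non-degenerate, $\sigma$-invariant subspace $V_1\subset V\cap\rad\fg$ with $V_1\subset\fb V_1$ and $V_1\cap W\neq0$.
\end{proposition}

\begin{proof}
Choose a $\sigma$-invariant Levi factor of $\fa$, and let $\fc\neq0$ be the sum of its simple ideals which are not contained in $\fh$. It is $\sigma$-invariant. By~(L3), the projection $\mathrm{pr}:\fa\to\fc$ kills $\fh$. Hence $[\fc,\fh]$ lies in the solvable algebra $\fh\cap\rad\fa$. By Proposition~\ref{p:solvable}, $\mathrm{pr}(\fj)=\fc$, so $\fc\subset\fj$. Thus Proposition~\ref{p:extend} applies. The space $V_1:=\fc V=\fc V_1$ is non-degenerate and $\sigma$-invariant.

Suppose that $V_1\cap W=0$. Then $V_1\subset U$, so $W$ lies in the fixed space $V\cap V_1^\perp$ of $\fc$, and all elements of $\fc$ are even. As $\mathrm{pr}$ is $\sigma$-equivariant, it kills the $\bh_x$ and hence $\fb$. This contradicts $\fc\subset\fb$.

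Finally, $\fc$ acts on the semisimple algebra $\fg/\rad\fg$ by derivations which preserve the grading. So it acts through a homomorphism $\rho$ from $\fc$ to the image of $\fk$. The algebra $\rho(\fc)=[\rho(\fc),[\rho(\fc),\rho(\fc)]]$ lies in the image of $\fc\cdot(\fc\cdot\fk)\subset[\fc,\fh]$. It is thus solvable, hence zero. This means that $\fc\cdot\fg\subset\rad\fg$.
\end{proof}

\subsection{The case that $\bar M$ is semisimple}
We prove Theorem~\ref{th:semisimple}. The algebra $\fs$ is a perfect central extension of the transvection algebra of $\bar M$, so it is semisimple. Hence $\fs\cap\rad\fg=0$, and $\fa/\fh$ is solvable by Proposition~\ref{p:radical}.

It suffices to show that every $\bh_x$ is the restriction of an element of $\fk$. For then the same holds for all of $\fa=\fh+\fb$. Every element of $\fk$ is the restriction of a sum of curvature operators of $N$, so Lemma~\ref{le:killing} applies. To verify this linear condition, we may complexify.

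Decompose $\fs$ into minimal graded ideals $\fs_i=\ft_i\oplus W_i$. The $W_i$ are mutually orthogonal, since $\ft_iW_i=W_i$ and $\ft_iW_j=0$ for $j\neq i$. By~(L4), $\fl_+$ acts on $W$ through $\bigoplus\ft_i$. So $\fl$ splits into the ideals $\fl_i:=[W_i,W_i]_\fl\oplus W_i$. Fix $i$, let $\Gamma$ be the Casimir operator of $\fs_i$ acting on $\fg$, and put
\[
\fk_-:=\{A\in\fk\mid AW\subset U,\ AU\subset W\},\qquad
\mathcal J:=\{J\in\fk\mid JW\subset U,\ [\ft_i,J]=0\}.
\]

\begin{lemma}\label{le:casimir}
If $\Gamma\mathcal J\subset\fk_-$, then $\bh_x\in\fk_-$ for every $x\in W_i$.
\end{lemma}

\begin{proof}
For any $x\in W$, define $\delta:\fs\to\fg$ by $\delta y:=\bh_xy$ on $W$ and $\delta Y:=[\bh_x,Y]\in\fh$ on $[W,W]$. By Lemma~\ref{le:Omega}, this is a $1$-cocycle which preserves the grading. Whitehead's lemma gives $A_x\in\fk$ with $\delta=\ad(A_x)|_\fs$.

Now let $x\in W_i$. The $\fs$-module $\fg$ is the graded direct sum of $[\fs_i,\fg]$ and the centralizer of $\fs_i$. Since $[A_x,y]=[A_y,x]\in[\fs_i,\fg]$ for all $y\in W$, we may take $A_x\in[\fs_i,\fg]$. Let $J$ be the $\ft_i$-invariant component of $A_x$, see~(L4). The space $\fk_-$ is a $\ft_i$-module and contains $[A_x,\ft_i]=\delta\ft_i$. Hence $A_x-J\in\fk_-$, and $J\in\mathcal J$.

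By hypothesis and induction, $\Gamma^kJ\in\mathcal J\cap\fk_-$ for all $k\geq1$. As $\Gamma$ is invertible on $[\fs_i,\fg]$, the vector $J$ is a linear combination of these. So $A_x\in\fk_-$. Now $A_x|_V$ and $\bh_x$ are both odd and skew-symmetric, and they agree on the non-degenerate space $W$. Hence they are equal.
\end{proof}

For $J\in\mathcal J$, the map $(y,z)\mapsto[y,[z,J]]$ is symmetric on $W_i$, and $\Gamma J$ is its trace with respect to the Killing form. We distinguish two cases.

\paragraph{First case: $W_i\cap W^\sharp\neq0$.}
This intersection is a $\ft_i$-submodule. By~(L4), it is either $W_i$ or one of two complementary isotropic subspaces. In both situations $\Gamma\mathcal J\subset[W^\sharp,U]$. For $w\in W^\sharp$ and $\xi\in U$, we have $\{w,\xi,W\}=0$ by~\eqref{eq:sym}, and then $\{w,\xi,U\}=0$ by~\eqref{eq:last}. So~\eqref{eq:K} gives $[w,\xi]\in\fk_-$, and Lemma~\ref{le:casimir} applies.

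\paragraph{Second case: $W_i\cap W^\sharp=0$.}
Let $\fz$ consist of those elements of $\ft_i$ which agree on $W$ with an even element of $\fb$. This is an ideal of $\ft_i$. By Lemma~\ref{le:commute}, $[\fz,\fz]W_i\subset W_i\cap W^\sharp=0$. So $\fz$ is abelian, hence central. For $x,y\in W_i$, Equation~\eqref{eq:G} shows that $[\bh_x,\bh_y]$ agrees on $W$ with an element of $\fz$. By~(L4),
\[
[\bh_x,\bh_y]|_{W_i}=\alpha(x,y)\,I
\]
for a $2$-form $\alpha$ on $W_i$ and an invertible operator $I$. The cyclic sum of $[\bh_x,\bh_y]z$ vanishes, by the symmetry of $h$. Hence so does that of $\alpha(x,y)z$, which forces $\alpha=0$ or $\dim W_i=2$.

If $\alpha=0$, then $\fl_i\cong\fs_i$. If $\dim W_i=2$, then $\fs_i\cong\sltwo$, and $\fl_i$ is either $\sltwo$ or abelian. Whenever $\fl_i$ is semisimple, $\lambda(\fl_i)\subset\fh$ because $\fa/\fh$ is solvable, and we are done.

It remains to treat the case that $\fl_i$ is abelian and $\fs_i$ has a standard basis $e_\pm\in W_i$, $Z=[e_+,e_-]$. By~\eqref{eq:G}, $Z\in\fb$. So by Lemma~\ref{le:Omega}~(c), $\Omega$ contains $\Lambda^2W$, $\Lambda^2U$ and all bivectors of non-zero $Z$-weight. For $J\in\mathcal J$, the vectors $\xi_\pm:=[e_\pm,J]\in U$ have weight $\pm2$, and $\Gamma J$ is a multiple of
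\[
[e_-,\xi_+]=[e_+,\xi_-].
\]
Let $v$ be a weight vector in $W$ or in $U$. The cyclic identity gives $\{e_-,\xi_+,v\}=0$, unless $v\in W$ has weight $-2$ or $v\in U$ has weight $2$. In these two exceptional cases it gives $\{e_+,\xi_-,v\}=0$. By~\eqref{eq:K}, $\Gamma J\in\fk_-$. Lemma~\ref{le:casimir} now completes the proof of Theorem~\ref{th:semisimple}.\qed

\subsection{The case that $N$ is semisimple}
Now the transvection algebra $\fg_N=\fk_N\oplus T_oN$ is semisimple and consists of all Killing fields of $N$. The metric of $T_oN$ extends to an invariant symmetric bilinear form on $\fg_N$, see~\cite{CP}. Let $\tilde\fg$ and $\tilde\fs$ be the subalgebras of $\fg_N$ generated by $V$ and by $W$. They are central extensions of $\fg$ and $\fs$, so their radicals are the preimages of $\rad\fg$ and $\rad\fs$.

\begin{lemma}\label{le:trace}
If $A\in\fg_N$ normalizes a subalgebra $\fu\subset\fg_N$, then $\g{[A,\rad\fu]}{\fu}=0$.
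\end{lemma}

\begin{proof}
After complexification, the invariant form is a linear combination of the Killing forms of the simple ideals of $\fg_N$. These are trace forms. Apply~(L1) to $\R A+\fu$, whose radical contains $\rad\fu$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:criterion}.}
A graded Levi decomposition of $\tilde\fs$ gives $W=W_0\oplus W'$, where $W_0=W\cap\rad\tilde\fs$ and $W'$ is a semisimple triple system. By Lemma~\ref{le:trace}, $R^N(W,W)W_0$ is orthogonal to $W$, hence zero. Thus $W_0$ is the nullity space of the curvature tensor of $\bar M$. It is orthogonal to $W'=R^N(W',W')W'$, hence non-degenerate. So (a) is equivalent to $W_0=0$, and to the semisimplicity of $\bar M$.

Therefore ``(a)$\,\Rightarrow\,$(c)'' is Theorem~\ref{th:semisimple}, and ``(c)$\,\Rightarrow\,$(b)'' is clear.

For ``(b)$\,\Rightarrow\,$(a)'': Let $f(M)$ be an orbit of $G\subset\Iso(N)$. Orbits are initial submanifolds, so $f:M\to f(M)$ is a smooth surjective immersion, hence a local isometry. Given $x\in W$, choose a Killing field $\tilde X$ from $G$ with $\tilde X_o=x$, and put $A:=(\nabla\tilde X)_o\in\fk_N$. The flow of $\tilde X$ preserves the osculating bundle of the orbit, which is parallel. Hence $AV\subset V$, and $A$ normalizes $\tilde\fg$. By the Gau{\ss} formula and skew-symmetry, the odd part of $A|_V$ is $\bh_x$.

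Suppose that $\fa/\fh$ is not solvable, and take $V_1$ from Proposition~\ref{p:radical}. Lemma~\ref{le:trace} gives $\g{AV_1}{V}=0$. As $V_1$ is $\sigma$-invariant, $\bh_xV_1\subset V\cap V^\perp$ for all $x$. Since $\fb$ annihilates $V\cap V^\perp$, we get $V_1\subset\fb V_1\subset V^\perp$. This is impossible, because $V_1$ is non-zero and non-degenerate. So $\fa/\fh$ is solvable.

The space $W_0$ is $\fl_+$-invariant. By hypothesis it contains no non-zero fixed vector, so the ideal $\fl_0:=[W_0,W_0]_\fl\oplus W_0$ is perfect. Hence $\lambda(\fl_0)\subset\fh$. Each $D\in\fl_0\cap\fl_+$ is thus induced by an element of $\fk_N$ which normalizes $\tilde\fs$. Lemma~\ref{le:trace} gives $DW_0=0$. Since $\fl_0$ is perfect, $W_0=0$.\qed

\paragraph{Proof of Corollary~\ref{co:riemann}.}
Let $W_1,\dots,W_r$ be the tangent spaces of the de\,Rham factors, and let $W_0$ be as in the previous proof. We have to show that $W_0\neq0$ if and only if some factor is mapped into a flat.

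Suppose that $W_0=0$ and that the $i$-th factor is mapped into a flat. Then $W_i$ generates a solvable subalgebra of $\fg_N$. By~(L4), $\fl_+$ acts on $W$ through elements of $\tilde\fs$, and these normalize that subalgebra. Lemma~\ref{le:trace} gives $\fl_+W_i=0$, which is absurd.

Conversely, if $W_0\neq0$, then this holonomy invariant space contains some $W_i$. For $x,y,z\in W_i$, the vector $\bh_x\bh_yz$ is fixed by the holonomy algebras of the other factors, so it lies in $W_i$. Hence the restriction of $f$ to the $i$-th factor is parallel (cf.~\cite{J3}), and we may assume that $W=W_i=W_0$. Then $\fs$ is solvable. So the elements of $[W,W]$ are nilpotent by~(L1), and they are skew-symmetric for a definite metric. Thus $\fh=0$.

Now $\fa$ is a quotient of $\fl$, hence perfect, and Proposition~\ref{p:solvable} gives $\fa=\fj$. Therefore $W=\fl_+W\subset V^\sharp$, and so $V^\sharp=V$. This says that $K=\Lambda^2V\otimes V$, whence $[[V,V],V]\subset\fh V=0$. So the hull is flat.\qed

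\appendix
\section{Some facts on Lie algebras}
All Lie algebras and modules are finite-dimensional over $\R$ or $\C$. Besides the theorems of Levi, Weyl and Whitehead, we use the following facts.

\begin{itemize}
\item[(L1)] The radical $\rad\fu$ is invariant under all derivations and automorphisms of $\fu$. The ideal $[\fu,\rad\fu]$ annihilates every irreducible $\fu$-module~\cite[Ch.~I, \S\,5]{Bo}. Hence it acts nilpotently on every module, and it is orthogonal to $\fu$ for every trace form.

\item[(L2)] A completely reducible group of automorphisms of $\fu$ leaves some Levi factor invariant (Mostow~\cite{Mo}). We apply this to an involution, and to the group generated by an involution and the exponentials of a diagonalizable derivation commuting with it.

\item[(L3)] The ideal $\fu^\infty$ is spanned by the semisimple subalgebras of $\fu$. Indeed, their span is invariant under inner automorphisms and contains a Levi factor, so it is an ideal with solvable quotient.

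If $\fc$ is an ideal of a Levi factor, there is a projection $\fu\to\fc$ which kills the radical and the complementary ideal. An ideal $\mathfrak i$ which projects onto $\fc$ contains $\fc$. For then $\fc\subset\mathfrak i+\rad\fu$, so $\fc$ has solvable image in $\fu/\mathfrak i$.

\item[(L4)] Let $\fu=\ft\oplus E$ be a complex semisimple Lie algebra, graded by an involution. Then $\ft$ is reductive, its centre consists of semisimple elements, and it acts completely reducibly on every $\fu$-module. Every derivation of $\fu$ which preserves the grading comes from $\ft$.

Suppose in addition that $E\neq0$ and that $\fu$ has no non-trivial graded ideal. Then $\ft$ acts faithfully on $E$. Either $E$ is irreducible and the centre of $\ft$ is zero, or $E=E^+\oplus E^-$ with $E^\pm$ irreducible and isotropic, and the centre is spanned by an element acting as $\pm1$ on $E^\pm$. The involution preserves a compact real form, so these are the complexifications of the usual facts on symmetric spaces of compact type~\cite[Ch.~XI]{KN}.
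\end{itemize}

\begin{thebibliography}{MT}
\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.
\bibitem[CP]{CP} M.~Cahen, M.~Parker, \emph{Pseudo-Riemannian symmetric spaces}, Mem. Amer. Math. Soc. 24 (1980), no.~229.
\bibitem[E]{E} J.-H.~Eschenburg, \emph{Parallelity and extrinsic homogeneity}, Math. Z. 229 (1998), 339--347.
\bibitem[Fe]{Fe} D.~Ferus, \emph{Symmetric submanifolds of Euclidean space}, Math. Ann. 247 (1980), 81--93.
\bibitem[J1]{J1} T.~Jentsch, \emph{The extrinsic holonomy Lie algebra of a parallel submanifold}, arXiv:0904.2611.
\bibitem[J2]{J2} T.~Jentsch, \emph{Extrinsic homogeneity of parallel submanifolds}, arXiv:0904.2636.
\bibitem[J3]{J3} T.~Jentsch, \emph{Parallel submanifolds with an intrinsic product structure}, arXiv:0911.3857.
\bibitem[Ka]{Ka} I.~Kath, \emph{Indefinite extrinsic symmetric spaces I}, arXiv:0809.4713.
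\bibitem[KO]{KO} I.~Kath, M.~Olbrich, \emph{The classification problem for pseudo-Riemannian symmetric spaces}, arXiv:math/0612101.
\bibitem[KE]{KE} J.~R.~Kim, J.-H.~Eschenburg, \emph{Indefinite extrinsic symmetric spaces}, Manuscripta Math. 135 (2011), 203--214.
\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry I, II}, Interscience, 1963 and 1969.
\bibitem[MT]{MT} K.~Mashimo, K.~Tojo, \emph{Circles in Riemannian symmetric spaces}, Kodai Math. J. 22 (1999), 1--14.
\bibitem[Mo]{Mo} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.
\bibitem[St]{St} W.~Str\"ubing, \emph{Symmetric submanifolds of Riemannian manifolds}, Math. Ann. 245 (1979), 37--44.
\end{thebibliography}
\end{document}
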